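\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{exm}{Example}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Rz}{\mathbb{R}}
\newcommand{\Cz}{\mathbb{C}}
\newcommand{\Fz}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\bd}{bd}
\newcommand{\defst}[1]{{\it #1}}

\begin{document}

\title{Latin transversals for groups without small subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Dasgupta, K\'arolyi, Serra and Szegedy on Latin
transversals, and we show that it holds in arbitrary groups.
If a group has no element of order $2,\ldots,k$, then any $k$ distinct
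elements can be paired with any $k$ elements, repetitions allowed, so that
the $k$ products are distinct. We also find all exceptions when $k$ equals
the least order of a non-trivial element. The proof uses exterior powers of
group rings.
\end{abstract}

\maketitle

\section{Introduction}

Let $a_1,\ldots,a_k$ be distinct elements of a group $G$, and let
$b_1,\ldots,b_k$ be further elements. A classical question asks for a
permutation $\pi$ such that the products $a_ib_{\pi(i)}$ are pairwise distinct.
M.~Hall \cite{Hall} answered it when $G$ is abelian of order $k$.
Snevily \cite{Sne} conjectured that $\pi$ exists if $G$ is abelian of odd order
and the $b_i$ are distinct too, and Arsovski \cite{Ars} proved this.
For distinct $b_i$ and sufficiently large $k$, M\"uyesser and Pokrovskiy
\cite{MP} treat all groups.

Less is known when the $b_i$ may repeat. Alon \cite{Alon} showed that $\pi$
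exists if $G$ has prime order $p>k$. Dasgupta, K\'arolyi, Serra and Szegedy
\cite{DKSS} extended this to $\Zz/p^n\Zz$ and $(\Zz/p\Zz)^n$. They conjectured
that $\pi$ exists in every finite abelian group, provided that $k$ is smaller
than the least prime divisor $p$ of $|G|$. Gao and Wang \cite{GW} obtained
this for abelian $p$-groups and $k<\sqrt p$. The strongest result we know of
is due to Feng, Sun and Xiang \cite{FSX}: the conjecture holds if every prime
divisor of $|G|$ other than $p$ exceeds $k!$.

In this article we prove the conjecture in full. The group may in fact be
non-abelian or infinite: we only need that it has no element of order
$2,\ldots,k$. In particular, $\pi$ exists for every $k$ in every torsion-free
group. If $k$ is the least order of a non-trivial element, then there is
exactly one kind of exception (Theorem \ref{main}).

One step of our proof uses the setting in which Cuntz \cite{Cun} proves the
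integrality of the fusion algebras of imprimitive complex reflection groups.
He encodes subsets of a cyclic group as alternating tensors over its group
ring, and he computes with the exterior powers of the Fourier matrix, whose
entries at a tuple of consecutive indices are Vandermonde determinants.
We use these tuples for the subgroups of prime order. Exterior powers entered
additive number theory with Dias da Silva and Hamidoune \cite{DH}, and they
are applied to the present problem in \cite{FSX}. There the argument depends
on a permanent of roots of unity, which is hard to control when several
primes are involved. We avoid such permanents by a second construction, which
takes all exterior powers together as a chain complex.

We first fix the terminology and describe the pairs of small sets with few
products. We then treat cyclic groups of prime order, allowing a set of
forbidden products. In the next section we use the chain complex to settle
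the case in which all subsets satisfy the Cauchy--Davenport inequality.
In the last section we combine the two cases.

\section{Basic definitions}

For a group $G$, let $p(G)$ be the least order of a non-trivial finite
subgroup, with $p(G)=\infty$ if there is none. If $p(G)$ is finite, then it
is a prime. For a finite group it is the least prime divisor of $|G|$.

\begin{defi}
Let $a=(a_1,\ldots,a_k)$ and $b=(b_1,\ldots,b_k)$ be sequences in $G$.
A \defst{transversal} of $(a,b)$ is a permutation $\pi\in S_k$ such that
$a_1b_{\pi(1)},\ldots,a_kb_{\pi(k)}$ are pairwise distinct.
\end{defi}

The transversals do not change if all $a_i$ are multiplied on the left by one
element, and all $b_i$ on the right by another.

\begin{exm}
Suppose that $G$ has a total order which is invariant on both sides.
If $a_1<\ldots<a_k$ and $b_1\le\ldots\le b_k$, then the identity is a
transversal. A torsion-free group need not have such an order.
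\end{exm}

\begin{exm}\label{exhall}
Let $L\le G$ have prime order $k$ and let $g,h\in G$. Suppose that the $a_i$
are the elements of $gL$, and that $b_i=y_ih$ with $y_i\in L$.
Write $a_i=gx_i$. If $\pi$ is a transversal, then both $x_i$ and
$x_iy_{\pi(i)}$ run through $L$. Multiplying over all $i$ gives
$y_1\cdots y_k=1$. So there is no transversal if $y_1\cdots y_k\ne1$.
In that case we call $(a,b)$ \defst{exceptional}.
\end{exm}

\begin{exm}
Other obstructions appear for $k>p(G)$. Let $L=\langle y\rangle$ be a proper
subgroup of odd prime order $k-1$, let $A$ consist of $L$ and one more
element, and take $b=(y,y,1,\ldots,1)$. If there were a transversal, the set
$U$ of the two elements of $A$ paired with $y$ would satisfy
$Uy\cap A\subseteq U$. Then $U\cap L$ would be empty or equal to $L$, and both
are impossible.
\end{exm}

\begin{defi}
Let $X,Y$ be finite non-empty subsets of $G$. The elements of $X\times Y$ are
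called \defst{cells}, and $xy$ is the \defst{product} of the cell $(x,y)$.
A set of cells is \defst{rainbow} if its products are pairwise distinct.
The pair $(X,Y)$ is \defst{expanding} if
\[ |IJ|\ge |I|+|J|-1 \]
for all non-empty $I\subseteq X$ and $J\subseteq Y$.
\end{defi}

We have to know how a pair of small sets can fail to be expanding. The next
lemma belongs to Hamidoune's theory of atoms \cite{Ham1,Ham2}; the torsion-free
case goes back to Kemperman \cite{Kem}. We include the short proof.

\begin{lem}\label{atom}
Let $J\subseteq G$ be finite with $1\in J$ and $|J|\le p(G)$, and let
$L=\langle J\rangle$. Then every finite non-empty $X\subseteq L$ satisfies
$XJ=L$ or $|XJ|\ge|X|+|J|-1$.
\end{lem}
\begin{proof}
Assume the contrary. For $S\in\{J,J^{-1}\}$, let $\kappa_S$ be the minimum of
$|XS|-|X|$ over all finite non-empty $X\subseteq L$ with $XS\ne L$, and call
the sets attaining it \defst{$S$-fragments}. By assumption,
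$\kappa:=\kappa_J\le|J|-2$.

Suppose that $L$ is finite. If $X$ is an $S$-fragment and
$X^*:=L\setminus XS$, then $X^*S^{-1}\subseteq L\setminus X$, and hence
$|X^*S^{-1}|-|X^*|\le|XS|-|X|$. By symmetry $\kappa_{J^{-1}}=\kappa$, and
$X^*$ is an $S^{-1}$-fragment. Choose $S\in\{J,J^{-1}\}$ and an $S$-fragment $H$
with $|H|$ as small as possible. Then
\begin{equation}\label{room}
|L|=|H|+\kappa+|H^*|\ge2|H|+\kappa .
\end{equation}
If $L$ is infinite, put $S=J$ and choose a smallest $J$-fragment $H$.
In both cases, left translates of fragments are fragments, so we may assume
$1\in H$.

Let $h\in H$ and $X=hH$. Then $X\cap H$ is not empty and
$(X\cap H)S\ne L$, so
\begin{align*}
|(X\cup H)S|&\le|XS|+|HS|-|(X\cap H)S|\\
&\le|X|+|H|+2\kappa-(|X\cap H|+\kappa)=|X\cup H|+\kappa .
\end{align*}
The right side is smaller than $|L|$, by (\ref{room}) if $L$ is finite.
Thus $(X\cup H)S\ne L$, and the definition of $\kappa$ forces equality
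throughout. So $X\cap H$ is an $S$-fragment, and $hH=H$ by minimality.
Therefore $H$ is a finite subgroup. It is not trivial, since $\kappa<|S|-1$.

The set $HS$ is a union of right cosets of $H$ and contains $H$. If $HS=H$, then
$S\subseteq H$ and $HS=L$, which is excluded. Hence
$\kappa\ge|H|\ge p(G)\ge|J|$, a contradiction.
\end{proof}

\begin{prop}\label{small}
Let $I,J\subseteq G$ be finite and non-empty with $|I|,|J|\le p(G)$ and
$|IJ|\le|I|+|J|-2$. Then there are a subgroup $L$ of prime order and
$g,h\in G$ such that
\[ I\subseteq gL,\qquad J\subseteq Lh,\qquad |I|+|J|\ge|L|+2 .\]
In particular, every pair $(X,Y)$ with $|X|+|Y|\le p(G)+1$ is expanding.
\end{prop}
\begin{proof}
After a right translation we have $1\in J$. Clearly $|J|\ge2$, so
$L:=\langle J\rangle$ is not trivial. Let $I_1,\ldots,I_r$ be the non-empty
intersections of $I$ with left cosets of $L$. The sets $I_iJ$ are disjoint,
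and $|I_iJ|\ge|I_i|$. If $|I_iJ|\ge|I_i|+|J|-1$ for one $i$, then
$|IJ|\ge|I|+|J|-1$. So by Lemma \ref{atom}, every $I_iJ$ is a full coset of $L$.
Thus $L$ is finite, $p:=p(G)$ is finite, and
\[ r|L|=|IJ|\le|I|+|J|-2\le2p-2 .\]
As $|L|\ge p$, this gives $r=1$ and $|I|+|J|\ge|L|+2$. Every prime divisor of
$|L|$ is at least $p$ and $|L|<p^2$, so $|L|$ is a prime.
The last assertion follows from $|L|\ge p$.
\end{proof}

\section{Transversals for cyclic groups of prime order}

In this section $L=\langle t\rangle$ has prime order $\ell$.
Let $R=\Cz[L]$ be its group ring, and let $\Cz[U]\subseteq R$ be the span of a
subset $U\subseteq L$. Put $\zeta=\exp(2\pi\ii/\ell)$. The algebra homomorphisms
$R\rightarrow\Cz$ are $\chi_0,\ldots,\chi_{\ell-1}$, where $\chi_i(t)=\zeta^i$.

\subsection{Connection to exterior powers}

Up to a scalar, $(\chi_i(t^j))_{i,j}$ is the Fourier matrix of $L$. The rows of
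its $n$-th exterior power are linear forms on $\Lambda^nR$. As in
\cite[Sections 4 and 5]{Cun}, we single out the tuples of consecutive indices.
For $z\ge0$, $n\ge1$ and $z+n\le\ell$, the row $(z,\ldots,z+n-1)$ is the form
\[ \omega_z:\Lambda^nR\rightarrow\Cz,\qquad
v_1\wedge\cdots\wedge v_n\mapsto
\det\big(\chi_{z+i-1}(v_j)\big)_{1\le i,j\le n}. \]
The Vandermonde determinant shows that for every $U\subseteq L$ the map
\begin{equation}\label{vand}
\Cz[U]\rightarrow\Cz^{|U|},\qquad v\mapsto(\chi_0(v),\ldots,\chi_{|U|-1}(v))
\end{equation}
is bijective.

Symmetric tensors act on $\Lambda^nR$. For $y=(y_1,\ldots,y_n)\in L^n$, the
symmetrization of $y_1\otimes\cdots\otimes y_n$ acts by
\[ m_y(v_1\wedge\cdots\wedge v_n)=
\sum_{\sigma\in S_n}v_1y_{\sigma(1)}\wedge\cdots\wedge v_ny_{\sigma(n)}. \]
This is well defined: if $v_i=v_j$ with $i\ne j$, then the terms of $\sigma$
and $\sigma\circ(i\,j)$ cancel. The following computation appears in similar
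form in \cite{DKSS} and \cite{FSX}.

\begin{lem}\label{eigen}
If $n<\ell$, then $\omega_z\circ m_y=\lambda\,\omega_z$ for some $\lambda\ne0$.
\end{lem}
\begin{proof}
Expanding the determinant, we get
\[ \omega_z(m_y(v_1\wedge\cdots\wedge v_n))=
\sum_{\tau\in S_n}\sgn(\tau)\prod_{j=1}^n\chi_{z+\tau(j)-1}(v_j)
\sum_{\sigma\in S_n}\prod_{j=1}^n\chi_{z+\tau(j)-1}(y_{\sigma(j)}). \]
The sum over $\sigma$ does not depend on $\tau$; call it $\lambda$.
It is a sum of $n!$ powers of $\zeta$. The ring homomorphism
$\Zz[\zeta]\rightarrow\Fz_\ell$ with $\zeta\mapsto1$ sends it to $n!\ne0$.
\end{proof}

\subsection{Forbidden products}

For $Z=\emptyset$, the next result is Alon's theorem \cite{Alon}.
Shifting the tuple of indices by $|Z|$ gives the general case.

\begin{prop}\label{cyclic}
Let $1\le n<\ell$ and $y_1,\ldots,y_n\in L$. Let $X,Z\subseteq L$ with
$|X|\ge n+|Z|$. Then there are distinct $x_1,\ldots,x_n\in X$ such that
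$x_1y_1,\ldots,x_ny_n$ are pairwise distinct and lie outside $Z$.
\end{prop}
\begin{proof}
Put $z=|Z|$, and let $K$ be the common kernel of $\chi_0,\ldots,\chi_{z-1}$.
It is an ideal of $R$, and $R=\Cz[Z]\oplus K$ by (\ref{vand}).
Let $\rho:R\rightarrow K$ be the projection with kernel $\Cz[Z]$.

Since $|X|\ge z+n$, the map (\ref{vand}) for $U=X$ provides
$u_1,\ldots,u_n\in\Cz[X]$ with
\[ \chi_i(u_j)=\delta_{i,z+j-1}\qquad(0\le i<z+n). \]
These elements lie in $K$, and $u:=u_1\wedge\cdots\wedge u_n$ satisfies
$\omega_z(u)=1$. As $K$ is an ideal, $m_y(u)$ lies in $\Lambda^nK$, so it is
fixed by $\Lambda^n\rho$. It is not zero, by Lemma \ref{eigen}.

Now $u$ is a linear combination of tensors $x_1\wedge\cdots\wedge x_n$ with
distinct $x_i\in X$. One of these is not killed by $\Lambda^n\rho\circ m_y$.
Hence
\[ \rho(x_1y_{\sigma(1)})\wedge\cdots\wedge\rho(x_ny_{\sigma(n)})\ne0 \]
for some $\sigma\in S_n$. So the elements $x_iy_{\sigma(i)}$ are distinct, and
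none of them is in $Z$. It remains to renumber the $x_i$.
\end{proof}

\section{The exterior algebra of a multiplication table}

Now let $G$ be any group, and let $X,Y\subseteq G$ be finite and non-empty.
We work over $\Fz_2$, so that no signs occur.

\subsection{A complex of alternating tensors}

Let $V$ be the $\Fz_2$-vector space whose basis is the set of cells $X\times Y$.
Sending a cell to its product induces a homomorphism of exterior algebras
$\Lambda V\rightarrow\Lambda\Fz_2[G]$. A wedge of distinct cells has non-zero
image exactly when these cells form a rainbow set.

For non-empty $I\subseteq X$ and $J\subseteq Y$, let $C_n(I,J)\subseteq\Lambda^nV$
be spanned by the wedges of the rainbow $n$-subsets of $I\times J$. In
particular $C_0(I,J)=\Fz_2$. These spaces form a complex $C(I,J)$ with
differential
\[ \partial(e_1\wedge\cdots\wedge e_n)=
\sum_{i=1}^n e_1\wedge\cdots\wedge\widehat{e_i}\wedge\cdots\wedge e_n , \]
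where $e_1,\ldots,e_n$ are cells.

\begin{lem}\label{exact}
The complex $C(I,J)$ is exact in all degrees smaller than $|IJ|$.
\end{lem}
\begin{proof}
For $g\in IJ$, let $V_g$ be the span of the cells of $I\times J$ with product
$g$. Then $C(I,J)$ is the tensor product over $g\in IJ$ of the complexes
$\partial:V_g\rightarrow\Fz_2$, placed in degrees $1$ and $0$. Each of these maps
is onto, so each factor has homology only in degree $1$.
By the K\"unneth formula, $C(I,J)$ has homology only in degree $|IJ|$.
\end{proof}

\subsection{Matrices with rainbow support}

We now map this complex to a product of two simplices and fill the faces one
by one. Filling arguments of this kind are those of the topological Hall
theorems of Aharoni and Haxell \cite{AH} and Meshulam \cite{Mes}.
Related statements are the polytopal Sperner lemma \cite{DPS} and the theorem
on rainbow fractional matchings in \cite{AHJ}. The point here is that the
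Cauchy--Davenport bound $|I|+|J|-1$ is exactly what the filling requires.

\begin{thm}\label{transport}
Let $(X,Y)$ be expanding. Let $(u_x)_{x\in X}$ and $(v_y)_{y\in Y}$ be positive
integers with the same sum $k$. Then there is an $X\times Y$ matrix of
non-negative integers with row sums $u_x$ and column sums $v_y$ whose support
is rainbow.
\end{thm}
\begin{proof}
Let $\Delta_X\subseteq\Rz^X$ and $\Delta_Y\subseteq\Rz^Y$ be the standard
simplices, and put $P=\Delta_X\times\Delta_Y$. The vertices of $P$ are the
cells. Its non-empty faces are the products $F=\Delta_I\times\Delta_J$, and
\begin{equation}\label{dim}
\dim F=|I|+|J|-2<|IJ| .
\end{equation}
Write $C(F)$ for $C(I,J)$, and $\bd F$ for the relative boundary of $F$.

By induction on $d=\dim F$, we choose $c_F\in C_{d+1}(F)$. If $F$ is a vertex,
then $c_F$ is the corresponding cell. If $d\ge1$, put
\[ z_F=\sum_{F'\text{ facet of }F}c_{F'}\in C_d(F). \]
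We will have $\partial c_{F'}=z_{F'}$ for $\dim F'\ge1$. Then $\partial z_F=0$:
for $d=1$ because an edge has two ends, and for $d\ge2$ because every face of
$F$ of dimension $d-2$ lies in exactly two facets. By (\ref{dim}) and Lemma
\ref{exact}, we can choose $c_F$ with $\partial c_F=z_F$.

Fix a total order on the cells. A set of $n+1$ cells then defines an affine
singular $n$-simplex in $P$ with these vertices, possibly degenerate.
For $n\ge1$, the map $\partial$ corresponds to the singular boundary
modulo $2$. In this way $c_F$ becomes a singular $d$-chain in $F$ whose
boundary lies in $\bd F$. We claim that
\[ (*)\qquad [c_F]\ne0\quad\text{in}\quad H_d(F,F\setminus\{w\};\Fz_2) \]
for every $w$ in the relative interior of $F$.

This is clear for $d=0$. For $d\ge1$, choose a facet $F'$ of $F$ and a point $w'$
in its relative interior. The other facets do not contain $w'$. So the image
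of $z_F$ in
\[ H_{d-1}(\bd F,\bd F\setminus\{w'\};\Fz_2)\cong
H_{d-1}(F',F'\setminus\{w'\};\Fz_2) \]
is $[c_{F'}]$, which is non-zero by induction. Hence $[z_F]\ne0$ in
$H_{d-1}(\bd F;\Fz_2)$. Since $\bd F$ is a deformation retract of
$F\setminus\{w\}$, we also have $[z_F]\ne0$ in $H_{d-1}(F\setminus\{w\};\Fz_2)$.
This class is the image of $[c_F]$ under the connecting homomorphism, which
proves $(*)$.

Apply $(*)$ to $F=P$ and $w=(u/k,v/k)$. Some simplex occurring in $c_P$ must
contain $w$, so $w$ is a convex combination of a rainbow set of cells.
Multiplying the coefficients by $k$ gives a non-negative real matrix with the
required row and column sums and with rainbow support.

Among all such matrices, take one with minimal support, and view the support as
a bipartite graph on the rows and columns. This graph has no cycle; otherwise
we could alternately raise and lower the entries along the cycle until one of
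them vanishes. So it is a forest. Removing leaves one at a time determines all
entries from the row and column sums by subtraction. Hence the entries are
integers.
\end{proof}

\begin{cor}\label{weak}
Let $a,b\in G^k$, and assume that their sets of values form an expanding pair.
Then there is $\pi\in S_k$ such that $a_ib_{\pi(i)}=a_jb_{\pi(j)}$ holds only if
$a_i=a_j$ and $b_{\pi(i)}=b_{\pi(j)}$. If the $a_i$ are distinct, then $\pi$ is a
transversal.
\end{cor}
\begin{proof}
Let $u_x$ and $v_y$ be the multiplicities of the values of $a$ and $b$, and let
$M$ be the matrix of Theorem \ref{transport}. For each cell $(x,y)$, pair
$M_{xy}$ occurrences of $x$ in $a$ with $M_{xy}$ occurrences of $y$ in $b$.
\end{proof}

\section{Transversals for arbitrary groups}

By Proposition \ref{small}, a pair of small sets is expanding unless a large
part of it lies in cosets of a subgroup $L$ of prime order. We deal with the
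elements in the normalizer of $L$ and with the other elements separately.

\subsection{A normal subgroup of prime order}

\begin{prop}\label{normal}
Let $N$ be a group with a normal subgroup $L$ of prime order $\ell$.
Let $a,b\in N^k$ with distinct $a_i$. Assume that $a$ meets $r$ cosets of $L$,
that $b$ meets $s$ cosets of $L$, and that $r+s\le p(N/L)+1$.
If $k<\ell$, or if $k=\ell$ and $r+s>2$, then $(a,b)$ has a transversal.
\end{prop}
\begin{proof}
By Proposition \ref{small}, Corollary \ref{weak} applies to the images of $a$ and
$b$ in $N/L$. Let $\pi$ be the resulting permutation. Divide the indices $i$
into classes according to the coset of $a_ib_{\pi(i)}$. Within one class, all
$a_i$ lie in a single coset $gL$, and all $b_{\pi(i)}$ lie in a single coset
$Lh$. The class has $n<\ell$ elements, because $n=\ell$ would imply $k=\ell$ and
$r=s=1$.

Apply Proposition \ref{cyclic} to the $n$ elements $g^{-1}a_i$ as the set $X$,
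to the sequence of the $b_{\pi(i)}h^{-1}$, and to $Z=\emptyset$. This gives a
new pairing within the class whose products are distinct. They still lie in
the coset $gLh$. Different classes have different cosets, so the new pairings
together form a transversal.
\end{proof}

\subsection{The general case}

For finite abelian groups and $k<p(G)$, the following theorem is the
conjecture of \cite{DKSS}.

\begin{thm}\label{main}
Let $G$ be a group and let $k$ be an integer with $1\le k\le p(G)$.
Let $a_1,\ldots,a_k\in G$ be distinct, and let $b_1,\ldots,b_k\in G$ be arbitrary.
Then $(a,b)$ has a transversal if and only if it is not exceptional in the sense
of Example \ref{exhall}. In particular, a transversal always exists if $k<p(G)$.
\end{thm}
\begin{proof}
An exceptional pair has no transversal, and it requires a subgroup of prime
order $k$. So assume that $(a,b)$ is not exceptional. Let $A$ and $B$ be the
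sets of values of $a$ and $b$. If $(A,B)$ is expanding, then Corollary
\ref{weak} gives a transversal.

Otherwise we apply Proposition \ref{small}. After translating $a$ on the left
and $b$ on the right, we obtain a subgroup $L$ of prime order $\ell\ge k$ with
\[ |A\cap L|+|B\cap L|\ge\ell+2\ge k+2 .\]
Let $\alpha$ be the number of indices $i$ with $a_i\notin L$, and $\beta$ the
number of indices $i$ with $b_i\notin L$. Since $|A\cap L|=k-\alpha$ and
$|B\cap L|\le k-\beta$, we have
\begin{equation}\label{slack}
\alpha+\beta\le k-2,\qquad |A\cap L|\ge\beta+2,\qquad |B\cap L|\ge\alpha+2 .
\end{equation}

Suppose first that $k=\ell$ and $\alpha=\beta=0$; this is a case of Hall's
theorem. Here $A=L$, and $b_1\cdots b_k=1$ because $(a,b)$ is not exceptional.
By Proposition \ref{cyclic}, there are distinct $x_1,\ldots,x_{k-1}\in L$ such
that $x_1b_1,\ldots,x_{k-1}b_{k-1}$ are distinct. Let $x_k$ be the remaining
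element of $L$. The product of all $x_ib_i$ equals the product of all elements
of $L$. So $x_kb_k$ is the one element of $L$ which has not yet occurred, and we
have a transversal. From now on we exclude this case.

Let $N$ be the normalizer of $L$. We begin by pairing all terms outside $N$ with
terms in $L$. Let $C_1,\ldots,C_c$ be the left cosets $gL$ with $g\notin N$ which
meet $A$, and let $m_i\ge1$ be the number of terms of $a$ in $C_i$.
Let $D_1,\ldots,D_d$ be the right cosets $Lg$ with $g\notin N$ which meet $B$, and
let $n_j\ge1$ be the number of terms of $b$ in $D_j$, counted with multiplicity.
Then
\[ m_1+\ldots+m_c\le\alpha<\ell,\qquad n_1+\ldots+n_d\le\beta<\ell .\]
We have $|C_i\cap D_j|\le1$. Indeed, if $g\ne g'$ both lie in this intersection,
then $g^{-1}g'$ is a non-trivial element of $L\cap g^{-1}Lg$. As $\ell$ is prime,
this gives $g\in N$, which is false. Therefore the sets
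\[ Z_i=C_i\cap\bigcup_{j\le\min(i,d)}D_j,\qquad
Z'_j=D_j\cap\bigcup_{i\le\min(j,c)}C_i \]
satisfy $|Z_i|\le i$ and $|Z'_j|\le j$. Moreover,
\begin{equation}\label{cover}
C_i\cap D_j\subseteq Z_i\cup Z'_j\qquad\text{for all }i,j .
\end{equation}

Treat the cosets $C_i$ in the order $i=c,c-1,\ldots,1$. Each time, we pair the
$m_i$ terms of $a$ in $C_i$ with $m_i$ distinct values from $B\cap L$ which have
not been used before, taking one term of $b$ for each value. When we reach
$C_i$, the number of unused values is, by (\ref{slack}), at least
\[ \alpha+2-(m_{i+1}+\ldots+m_c)\ge m_1+\ldots+m_i+2\ge m_i+|Z_i| .\]
Write $C_i=gL$, and write the terms of $a$ in $C_i$ as $gy_1,\ldots,gy_{m_i}$.
Apply Proposition \ref{cyclic} to the $y_\nu$, to the set of unused values, and to
the forbidden set $g^{-1}Z_i$. Since $L$ is commutative, this gives a pairing
whose products are distinct elements of $C_i\setminus Z_i$.

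Treat the cosets $D_j$ likewise, in the order $j=d,d-1,\ldots,1$, using elements
of $A\cap L$. When we reach $D_j$, the number of unused elements is at least
\[ \beta+2-(n_{j+1}+\ldots+n_d)\ge n_j+|Z'_j| .\]
Write $D_j=Lg$, and write the terms of $b$ in $D_j$ as $y_1g,\ldots,y_{n_j}g$.
Proposition \ref{cyclic}, with the forbidden set $Z'_jg^{-1}$, gives a pairing
whose products are distinct elements of $D_j\setminus Z'_j$.

The $C_i$ are pairwise disjoint, and so are the $D_j$. By (\ref{cover}), all
products formed so far are distinct. None of them lies in $N$.

The remaining terms form two sequences $a',b'$ in $N$ of the same length
\[ k'=k-\sum_i m_i-\sum_j n_j ,\qquad 2\le k'\le k\le\ell . \]
Suppose that they meet $r$ and $s$ cosets of $L$, respectively. Then
$r\le\alpha+1$ and $s\le\beta+1$, so $r+s\le k$ by (\ref{slack}).
A subgroup of $N/L$ of prime order $q$ has a preimage of order $q\ell$, which
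contains an element of order $q$. Hence
\[ p(N/L)\ge p(G)\ge k\ge r+s .\]
If $k'=\ell$, then $k=\ell$ and no term has been used yet. In that case
$\alpha+\beta>0$, and both sequences meet $L$, so $r+s>2$.
Thus Proposition \ref{normal} gives a transversal of $(a',b')$.
Its products lie in $N$, so they differ from the earlier ones.
Together the pairings form a transversal of $(a,b)$.
\end{proof}

\end{document}
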